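\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathbb S}
\newcommand{\h}{\mathbb H}
\newcommand{\rr}{\mathbf r}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{abstract}
We classify the algebraic surfaces of \emph{finite type} in 3-dimensional space forms: they are minimal or have constant principal curvatures. This proves B.-Y.~Chen's conjectures on finite type surfaces in $\R^3$ and in $\s^3$ for algebraic surfaces of any degree and with any singularities.
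\end{abstract}

\title{Algebraic surfaces of finite type in three-dimensional space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A surface $M^2$ immersed in a Euclidean space is of \emph{finite type} if its position vector splits as
\begin{equation}\label{eq:ft}
\rr=\rr_0+\rr_1+\dots+\rr_p\,,\qquad \Delta\rr_i=\lambda_i\rr_i\quad(i=1,\dots,p),
\end{equation}
where $\rr_0$ is a constant vector, the $\lambda_i$ are real numbers and $\Delta$ is the Laplacian of the induced metric. The notion is due to B.-Y.~Chen \cite{C84}.

Such surfaces are plentiful in high codimension, but in 3-dimensional space forms very few are known. Chen conjectured that a finite type surface in $\R^3$ is minimal or is a piece of a sphere or of a circular cylinder. He also conjectured that a finite type surface in $\s^3\subset\R^4$ is minimal or is a piece of a 2-sphere or of a product of two circles (see \cite{C91} and \cite[Conjectures 1.A and 2]{C14}).

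The first conjecture has been verified for tubes \cite{C87}, cones \cite{G88} and ruled surfaces \cite{CDVV90}, and for some families of algebraic surfaces: quadrics \cite{CD90a}, cyclides of Dupin \cite{DDV93} and certain surfaces of revolution of polynomial or rational kind \cite{CI93}. The second is known for $p\le2$ \cite{HV91} and for compact surfaces of constant Gauss curvature \cite{CD90b}. For the related equation $\Delta^2\rr=0$, Wang \cite{W26} has recently proved, by complexification and the study of poles, that every solution surface in $\R^n$ is minimal.

In this paper we prove both conjectures for all \emph{algebraic} surfaces. By this we mean that the image of $M$ lies in the zero set of a polynomial which does not vanish identically on the ambient space form $N^3(c)$. Nothing is assumed on the degree or on the singularities of this set, and $M$ may be an arbitrarily small piece of it. The main result is the following.\vspace{2mm}

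\noindent{\bf Theorem \ref{teo:main}.}
{\em Let $M^2$ be an algebraic surface in $N^3(c)$ such that $P(\Delta)\rr=0$ for some non-zero polynomial $P$. Then $M^2$ is minimal or has constant principal curvatures.}\vspace{2mm}

Since \eqref{eq:ft} implies such an equation, we obtain the classification in each of the three space forms.\vspace{2mm}

\noindent{\bf Theorem \ref{teo:class}.}
{\em An algebraic surface is of finite type if and only if it is minimal or it is an open part of:
\begin{enumerate}
\item[(a)] a sphere or a circular cylinder, in $\R^3$;
\item[(b)] a totally umbilical sphere or a product of two circles, in $\s^3$;
\item[(c)] a geodesic sphere, an equidistant surface or a tube around a geodesic, in $\h^3$.
\end{enumerate}}\vspace{2mm}

The works on special families quoted above start from an explicit description of the surface, and typically show that some degree or order of pole grows along the sequence $\Delta^j\rr$. We keep this idea, but for a general algebraic surface $\Delta$ need not raise the order of a given pole. We therefore resolve the singularities of the two null foliations of the complexified surface, and select an extremal curve of poles of the curvature (Section~\ref{sec:poles}). Rescaling along this curve gives a limit surface with a polyharmonic normal field (Section~\ref{sec:limit}). Flat and non-flat limits are then excluded separately, in Sections~\ref{sec:flat} and~\ref{sec:nonflat}. The conjectures for non-algebraic surfaces are not settled here (see Remark~\ref{rem:final}).\vspace{2mm}

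{\bf Conventions.} Surfaces are smooth, immersed and connected, and $\Delta=-\trace\nabla^2$. For $c=0,1,-1$, the space form $N^3(c)$ is $\R^3$, the unit sphere of $\R^4$, or the hyperboloid $\langle\rr,\rr\rangle=-1$, $x_4>0$, of Minkowski space. Inner products are extended complex bilinearly. Valuations have rational values and are trivial on $\C$.

\section{The Laplacian in a null frame}

Let $\eta$ be a local unit normal of $M$ in $N^3(c)$. Let $e_1,e_2$ be complex tangent fields with $\langle e_i,e_i\rangle=0$ and $\langle e_1,e_2\rangle=1$. We write $D_1,D_2$ for the corresponding derivations and $\omega_1,\omega_2$ for the dual forms, so that the metric is $2\omega_1\omega_2$. The Gauss and Weingarten formulas read
\begin{equation}\label{eq:frame}
\begin{aligned}
d\rr&=\omega_1e_1+\omega_2e_2, & de_1&=\omega e_1+\alpha_1\eta-c\,\omega_2\rr,\\
d\eta&=-\alpha_2e_1-\alpha_1e_2,\quad & de_2&=-\omega e_2+\alpha_2\eta-c\,\omega_1\rr,
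\end{aligned}
\end{equation}
where
\begin{equation}\label{eq:alpha}
\alpha_1=Q_1\omega_1+H\omega_2,\qquad \alpha_2=H\omega_1+Q_2\omega_2 .
\end{equation}
Here $H$ is the mean curvature, and the Gauss curvature is $K=c+H^2-Q_1Q_2$. Among the integrability conditions we have
\begin{equation}\label{eq:str}
\begin{aligned}
d\omega_1&=-\omega\wedge\omega_1,\quad & d\omega_2&=\omega\wedge\omega_2,\\
d\alpha_1&=\omega\wedge\alpha_1, & d\omega&=c\,\omega_1\wedge\omega_2-\alpha_1\wedge\alpha_2 .
\end{aligned}
\end{equation}
A \emph{boost} is a change of frame $(e_1,e_2)\mapsto(\mu e_1,\mu^{-1}e_2)$. It multiplies $\alpha_1,\omega_2$ by $\mu$ and $\alpha_2,\omega_1$ by $\mu^{-1}$, and it adds $d\mu/\mu$ to $\omega$.

It is convenient to use $\Box=-\Delta/2$, that is,
\begin{equation}\label{eq:box}
2\,\Box y=\Div\big((D_2y)D_1+(D_1y)D_2\big).
\end{equation}
For a non-minimal surface we put
$$
\phi=\begin{cases}H&\text{if $H$ is not constant,}\\ Q_1Q_2&\text{if $H$ is a non-zero constant.}\end{cases}
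$$

\begin{lemma}\label{lem:phi}
If $P(\Box)\rr=0$, then $P(\Box)(\phi\eta)=0$.
\end{lemma}
\begin{proof}
From \eqref{eq:frame} we get $H\eta=\Box\rr+c\,\rr$. If $H$ is a non-zero constant, this gives $P(\Box)\eta=0$, and moreover $Q_1Q_2\,\eta=-\Box\eta-H^2\eta+cH\rr$.
\end{proof}

\section{Algebraic surfaces and the poles of their curvature}\label{sec:poles}

\begin{theorem}\label{teo:main}
Let $M^2$ be an algebraic surface in $N^3(c)$ such that $P(\Delta)\rr=0$ for some non-zero polynomial $P$. Then $M^2$ is minimal or has constant principal curvatures.
\end{theorem}

The proof ends in Section~\ref{sec:nonflat}. Near each point of an open dense subset of $M$, the coordinates of $\rr$ are analytic algebraic functions of two of them, and the frame can be chosen algebraic as well. It suffices to prove that, near such a point, $H=0$ or $\phi$ is constant. Indeed, by continuity $H^2$ is then constant on $M$, and if it is not zero, so is $K$.

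\emph{From now on we assume that $H\not\equiv0$ and that $\phi$ is not constant.} By Lemma~\ref{lem:phi}, after renaming $P$, we have
\begin{equation}\label{eq:P}
P(\Box)(\phi\eta)=0,\qquad P\ \text{monic of degree } k\geq1 .
\end{equation}
The coordinates of $\rr,e_1,e_2,\eta$ generate a field $F$ of transcendence degree two over $\C$, and $D_1,D_2$ are derivations of $F$. We regard $F$ as the function field of a smooth complex projective surface $\Sigma$, on which all the above formulas hold. The rational vector fields $D_1,D_2$ define the two \emph{null foliations} of $\Sigma$.

For a valuation $\nu$ on any field with two derivations $D_1,D_2$ we put
$$
\delta_i(\nu)=\sup_{y\neq0}\big(\nu(y)-\nu(D_iy)\big),\qquad \delta(\nu)=\delta_1(\nu)+\delta_2(\nu).
$$
The number $\delta(\nu)$ is not affected by boosts. Suppose that $\nu$ is the order along an irreducible curve $E$, given by $t=0$ in local coordinates $(u,t)$. We then write $\delta_i(E)$ and $\delta(E)$, or just $\delta_i$ and $\delta$. At a general point of $E$,
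\begin{equation}\label{eq:log}
V_i:=t^{\delta_i}D_i=A_i\,\partial_u+B_i\,t\partial_t ,
\end{equation}
with $A_i,B_i$ holomorphic and not both zero on $E$. We call $E$ \emph{transverse} if neither null foliation leaves it invariant, that is, if $A_1=A_2=0$ on $E$.

The next lemma holds on any algebraic surface with a rational null coframe.

\begin{lemma}\label{lem:transverse}
If $E$ is transverse and $\nu(y)<0$, then $\nu(\Box y)=\nu(y)-\delta$. In particular $P(\Box)y\neq0$ if $\delta>0$, and $\Box^ky\neq0$ if $\delta\geq0$.
\end{lemma}
\begin{proof}
Write $D_i=f_i\,t(\partial_t+g_i\partial_u)$, with $\nu(f_i)=-\delta_i$ and $\nu(g_i)\geq0$. Then
$$
\omega_1\wedge\omega_2=\frac{dt\wedge du}{f_1f_2\,t^2(g_2-g_1)}\,.
$$
If $j=\nu(y)$ and $l=\nu(g_2-g_1)\geq0$, formula \eqref{eq:box} gives $\Box y=j(j-1-l)f_1f_2\,y$ up to terms of higher order. For $j<0$ the coefficient is not zero.
\end{proof}

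\begin{lemma}\label{lem:nilp}
Let $W$ be a derivation of a discretely valued field with $\nu(Wy)\geq\nu(y)$ for all $y$. Let $\Psi$ be an invertible matrix and write $W\Psi=\Psi\Omega$. If the least order $a$ of the entries of $\Omega$ is negative, then $\nu(\trace\Omega^2)>2a$.
\end{lemma}
\begin{proof}
Let $\Omega=t^a\Omega_0+\cdots$, where $t$ is a uniformizer. By induction, $\Psi^{-1}W^j\Psi=t^{ja}\Omega_0^j+\cdots$. The order of the left-hand side is bounded below independently of $j$, so $\Omega_0$ is nilpotent.
\end{proof}

For a rational 1-form $\alpha$ we put $\nu(\alpha)=\min_i\nu(\alpha(V_i))$. Thus $\nu(\omega_i)=\delta_i$. By \eqref{eq:str}, $\omega(D_i)=\pm\Div D_i$, and then \eqref{eq:log} gives $\nu(\omega)\geq0$.

\begin{lemma}\label{lem:bound}
Suppose that $\phi$ has a pole along $E$, or that it restricts to a non-constant function on $E$. Then
$$
\nu(\alpha_1)+\nu(\alpha_2)\geq0\qquad\text{and}\qquad \delta(E)\geq-\nu(\phi).
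$$
\end{lemma}
\begin{proof}
Note that $\nu(H)\le0$. Put $2a=\nu(\alpha_1)+\nu(\alpha_2)$. From \eqref{eq:alpha},
\begin{equation}\label{eq:2a}
2a\le2\nu(H)+\delta,\qquad 2a\le\nu(Q_1Q_2)+\delta ,
\end{equation}
so the second assertion follows from the first.

Assume $a<0$. After a boost by a power of $\sqrt t$, both $\alpha_1$ and $\alpha_2$ have order $a$. By \eqref{eq:alpha} the forms $\omega_1,\omega_2$ then have order at least $a$. We apply Lemma~\ref{lem:nilp} to a general constant combination $W$ of the fields \eqref{eq:log}, and to the frame $\Psi=(e_1,e_2,\eta)$, completed by $\rr$ if $c\neq0$. Since
$$
\trace\Omega^2=2\,\omega(W)^2-4\big(\alpha_1\alpha_2+c\,\omega_1\omega_2\big)(W),
$$
the quadratic form
$$
\alpha_1\alpha_2+c\,\omega_1\omega_2=HQ_1\,\omega_1^2+(H^2+Q_1Q_2+c)\,\omega_1\omega_2+HQ_2\,\omega_2^2
$$
has order greater than $2a$. As $\alpha_1\alpha_2$ has order $2a$, we must have $c\neq0$ and $\delta=2a$. Then $\nu(H)=0$ by \eqref{eq:2a}. The first and last coefficients give $\nu(Q_1Q_2)>0$, and the middle one gives $\nu(H^2+c)>0$. So $\phi$ is finite and constant on $E$, a contradiction.
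\end{proof}

We now fix the model $\Sigma$. Seidenberg's theorem \cite{S68} (see also \cite[Chapter 1]{B15}) states that, after finitely many blow-ups, all singular points of a foliation on a projective surface are reduced. In particular their linear part is not nilpotent. Further blow-ups preserve this property and have invariant exceptional curves. They can be used to remove the tangencies with a given non-invariant curve, and to separate two such curves. We may therefore assume that $\phi:\Sigma\to\mathbb P^1$ is a morphism, and that there is a simple normal crossings divisor $\Gamma$ such that:
\begin{enumerate}
\item[(i)] $\Gamma$ contains $\phi^{-1}(\infty)$ and the curves of zeros and poles of $D_1$ and $D_2$;
\item[(ii)] each null foliation has reduced singularities, and the components of $\Gamma$ which it does not leave invariant are pairwise disjoint and everywhere transverse to it.
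\end{enumerate}

For a component $E'$ of $\Gamma$, let $m(E')$ be the order of the pole of $\phi$ along $E'$. Among the components of $\phi^{-1}(\infty)$, \emph{choose $E$ so that the ratio}
$$
\rho=\delta(E)/m(E)
$$
\emph{is minimal}. By Lemma~\ref{lem:bound}, $\rho\geq1$. From now on $\delta_i$, $\delta$ and $m$ refer to this curve.

\begin{proposition}\label{pro:E}
The curve $E$ is not transverse. For each $q\in E$ there are non-zero $y_1,y_2\in F$ such that $D_iy_i/y_i$ has order $-\delta_i$ along $E$, and such that
$$
J=\Big(\frac{D_1y_1}{y_1}\,\frac{D_2y_2}{y_2}\Big)^{m}\phi^{-\delta}
$$
restricts to a rational function on $E$ with a pole or a non-zero value at $q$.
\end{proposition}
\begin{proof}
Since $\langle\phi\eta,\phi\eta\rangle=\phi^2$, some coordinate of $\phi\eta$ has a pole along $E$. The first claim then follows from \eqref{eq:P} and Lemma~\ref{lem:transverse}.

Near $q$, let $W_i$ be a generator of the $i$-th null foliation. If a non-invariant component of $\Gamma$ passes through $q$, multiply $W_i$ by a local equation of it. Then $D_i=f_iW_i$, where the divisor of $f_i$ is supported in $\Gamma$. The field $W_i$ is tangent to $\Gamma$, and at $q$ it is non-zero or has a non-nilpotent linear part.

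Let $E'$ be a component of $\Gamma$ through $q$. Choose coordinates $u,t\in F$ centred at $q$ with $E'=\{t=0\}$, and write $W_i=A\,\partial_u+B\,t\partial_t$. Then $A(q)\neq0$, or one of the eigenvalues $A_u(q)$, $B(q)$ is not zero. So one of the functions $W_iu/u$ and $W_it/t$, restricted to $E'$, has a pole or a non-zero value at $q$. In particular, $f_i$ has order $-\delta_i(E')$ along $E'$. For $E'=E$, this also determines our choice of $y_i\in\{u,t\}$.

Since $\phi(q)=\infty$, the function $\phi$ has a pole along $E'$ or is not constant on it. In both cases $\delta(E')\geq\rho\,m(E')$, by the choice of $E$ or by Lemma~\ref{lem:bound}. Hence $\phi^{\delta}(f_1f_2)^{-m}$ is holomorphic at $q$. It does not vanish identically on $E$, and the second claim follows.
\end{proof}

\section{The limit surface}\label{sec:limit}

Take coordinates $u,t\in F$ centred at a general point of $E=\{t=0\}$. With $V_i$ as in \eqref{eq:log}, define near $0\in\C^3$
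$$
\Phi(\zeta_1,\zeta_2,\tau)=\exp(\zeta_1V_1)\exp(\zeta_2V_2)\,(0,\tau^2).
$$
The map $\Phi$ is holomorphic, and $t\circ\Phi$ is $\tau^2$ times a unit. Since $\nu(\omega)\geq0$, we have $[V_1,V_2]=c_1V_1+c_2V_2$ with $c_1,c_2$ holomorphic. Now $\partial_{\zeta_1}\Phi=V_1$. The components of $\partial_{\zeta_2}\Phi$ in the basis $V_1,V_2$ solve a linear ODE in $\zeta_1$, with holomorphic coefficients and initial value $(0,1)$. Therefore the forms $t^{-\delta_i}\omega_i$ pull back to a coframe in the variables $\zeta=(\zeta_1,\zeta_2)$ which depends holomorphically on $\tau$, also at $\tau=0$.

We pull everything back by $\Phi$ and regard $\tau$ as a parameter. For a non-zero meromorphic germ $y(\zeta,\tau)$, we denote by $\ord y$ its order along $\tau=0$ and by $\hat y(\zeta)$ its leading coefficient. As $E$ is not transverse, $\Phi(\cdot,0)$ is a non-constant map into $E$. Hence $\ord$ restricts on $F$ to twice the order along $E$.

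Let $\cK$ be the field of meromorphic germs in $\tau$, and let $\cF$ be the field generated by $\cK$ and $F$. The leading coefficients of the elements of $\cF$, together with $0$, form the residue field $\cL$ of $\cF$. It is a field of meromorphic germs in $\zeta$, and it contains $\C(E)$. The field $\cF$ is finitely generated, of transcendence degree at most two over $\cK$. Thus, if $y_1,y_2\in\cF$ have order zero and $\hat y_1,\hat y_2$ are algebraically independent, then
\begin{equation}\label{eq:finite}
[\cF:\cK(y_1,y_2)]<\infty\qquad\text{and}\qquad[\cL:\C(\hat y_1,\hat y_2)]<\infty .
\end{equation}

Next we normalize the frame, using boosts by integer powers of $\tau$. Put $d_i=\ord\omega_i$ and $a_i=\ord\alpha_i$. The sums $d_1+d_2=2\delta$ and $a_1+a_2\geq0$ are not changed by boosts, and \eqref{eq:alpha} gives
\begin{equation}\label{eq:ad}
a_1\le d_2+\ord H,\qquad a_2\le d_1+\ord H,\qquad \ord H\le0 .
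\end{equation}
First arrange that $d_1=d_2=\delta$ and, exchanging the indices if necessary, that $a_1\le a_2$. If $a_1>0$ we stop. Otherwise we boost once more, so that $a_1=0$. In both cases
$$
a_1,a_2\geq0,\qquad d_2\geq d_1\geq0,\qquad d_2>0 ,
$$
and all the forms in \eqref{eq:frame} are holomorphic at $\tau=0$.

Let $e_1^0,e_2^0,\eta^0,\rr^0$ be the values at $\zeta=0$. We use $e_1^0,e_2^0,\eta^0$, and $\rr^0$ if $c\neq0$, as a basis of the ambient space. If $c=0$ we also translate $\rr^0$ to the origin. This change has coefficients in $\cK$, so it preserves \eqref{eq:P}. The new coordinates of $\rr,e_1,e_2,\eta$ belong to $\cF$, and they are holomorphic because they solve \eqref{eq:frame}.

We denote the values at $\tau=0$ of $\rr,e_1,e_2,\eta$ by $x,n_1,n_2,n$, and those of $\omega,\alpha_1,\alpha_2$ by $\theta,\beta_1,\beta_2$. We also put
$$
\theta_i=\hat\omega_i,\qquad h=\hat H,\qquad \psi=\hat\phi .
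$$
The \emph{limit surface} is the germ $(\C^2,0)$ with the metric $2\theta_1\theta_2$. Let $Z_1,Z_2$ be the derivations dual to $\theta_1,\theta_2$, which preserve $\cL$, and let $\Box_0$ be the corresponding operator \eqref{eq:box}. Letting $\tau\to0$ in \eqref{eq:frame}--\eqref{eq:str}, we find
\begin{equation}\label{eq:lframe}
\begin{aligned}
dx&=\epsilon_0\theta_1n_1, & dn_1&=\theta n_1+\beta_1n,\\
dn&=-\beta_2n_1-\beta_1n_2,\quad & dn_2&=-\theta n_2+\beta_2n-c\,\epsilon_0\theta_1x,
\end{aligned}
\end{equation}
\begin{equation}\label{eq:lalpha}
\beta_1=q_1\theta_1+\epsilon_1h\,\theta_2,\qquad \beta_2=\epsilon_2h\,\theta_1+q_2\theta_2,
\end{equation}
\begin{equation}\label{eq:lstr}
d\theta_1=-\theta\wedge\theta_1,\quad d\theta_2=\theta\wedge\theta_2,\quad d\beta_1=\theta\wedge\beta_1,\quad d\theta=-\beta_1\wedge\beta_2 .
\end{equation}
Here $q_i$ is $\hat Q_i$ or zero. The constants $\epsilon_0,\epsilon_1,\epsilon_2$ are equal to $1$ when, respectively, $d_1$, $d_2+\ord H$, $d_1+\ord H$ vanishes, and to $0$ otherwise. By \eqref{eq:ad}:
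\begin{itemize}
\item if $\epsilon_0=1$, then $H$ is constant;
\item if $\epsilon_1=1$, then $H$ is not constant, $d_1=d_2$, $\epsilon_2=1$ and $\epsilon_0=0$.
\end{itemize}

\begin{proposition}\label{pro:limit}
The limit surface has the following properties.
\begin{enumerate}
\item[(a)] $\Box_0^k(\psi n)=0$.
\item[(b)] Neither $Z_1$ nor $Z_2$ vanishes identically on $\cL$.
\item[(c)] Let $\nu$ be a valuation on a field of meromorphic germs which contains $\cL$ and is preserved by $Z_1,Z_2$. Then, with respect to $Z_1,Z_2$,
$$\delta(\nu)\geq-\rho\,\nu(\psi).$$
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\tau^{2\delta}\Box\to\Box_0$ and $\delta>0$, so (a) follows from \eqref{eq:P}.

For $y_1,y_2$ as in Proposition~\ref{pro:E}, the leading coefficient of $D_iy_i$ is $Z_i\hat y_i$, which gives (b). Moreover,
$$
\hat J=\Big(\frac{Z_1\hat y_1}{\hat y_1}\,\frac{Z_2\hat y_2}{\hat y_2}\Big)^{m}\psi^{-\delta}\in\C(E).
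$$
The restriction of $\nu$ to $\C(E)$ is a non-negative multiple of the order at some point $q\in E$. Choosing $y_1,y_2$ for this point, we get $\nu(\hat J)\le0$, and (c) follows.
\end{proof}

\section{Flat limits}\label{sec:flat}

In this section we exclude the case $\beta_1\wedge\beta_2=0$. By \eqref{eq:lstr} there are then coordinates $z,w$ centred at the origin, and a function $\lambda$ with $\lambda(0)=1$, such that
$$
\theta=\frac{d\lambda}{\lambda},\qquad Z_1=\lambda\,\partial_z,\qquad Z_2=\lambda^{-1}\partial_w,\qquad \Box_0=\partial_z\partial_w .
$$
We denote by $\cM_z$ and $\cM_w$ the fields of meromorphic germs in the single variable $z$ and $w$.

\subsection{The case $\epsilon_1=0$}
If $a_1>0$, then $\beta_1=\beta_2=0$. Hence $n$ is constant, $n_1=\lambda e_1^0$ and $n_2=\lambda^{-1}e_2^0$. Also $\tau^{-\delta}(\rr-\rr^0)$ tends to $z\,e_1^0+w\,e_2^0$, so that $z,w,\lambda\in\cL$.

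If $a_1=0$, then $\beta_1=q_1\theta_1\neq0$, and $\beta_2$ is a multiple of $\theta_1$. By \eqref{eq:lframe} and \eqref{eq:lstr}, the vectors $x$, $n$, $n_1/\lambda$ and the form $\beta_1/\lambda$ depend only on $z$, and $n$ is not constant.

\begin{lemma}\label{lem:w}
In both cases $\cL\cM_z$ is a finite extension of $\cM_z(w)$ which contains $\lambda$.
\end{lemma}
\begin{proof}
For $a_1>0$ this follows from \eqref{eq:finite}. Let $a_1=0$, and consider the elements of $\cF$
$$
\mu=\langle e_1,e_2^0\rangle,\qquad g=\frac{\langle e_1,\eta^0\rangle}{\mu},\qquad p=\frac{\langle e_1,\rr-\rr^0\rangle}{\mu}\,.
$$
Put $v=e_1/\mu$, and for a vector $X$ put $X^\flat=X-\langle X,e_2^0\rangle v$. From \eqref{eq:frame},
$$
\mu\,dv=\alpha_1\eta^\flat-c\,\omega_2\rr^\flat,\qquad \mu\langle v,d\rr\rangle=\omega_2 .
$$
It follows that
$$
dg\wedge dp=G\,\mu^{-2}\,\alpha_1\wedge\omega_2 ,
$$
where $G$ is a polynomial in the coordinates of $v,\eta,\rr$ and $G=1$ at $\zeta=0$. At $\tau=0$, both $G$ and $\mu/\lambda$ depend only on $z$. So the leading coefficient of $dg\wedge dp$ is $C(z)\,dz\wedge dw$, with $C\neq0$. The formula for $dv$ also shows that $g$ has order zero and that $\hat g$ is a non-constant function of $z$. Hence $\lambda=Z_1\hat g/\hat g'\in\cL\cM_z$.

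By Proposition~\ref{pro:limit} (b), there is $f\in\cF$ of order zero with $\hat f_w\neq0$, and \eqref{eq:finite} applies to $g$ and $f$. By Hensel's lemma, the completion of $\cF$ can be identified with $\cL((\tau))$ in such a way that $g$ and $f$ become the constant series $\hat g$ and $\hat f$. Consider the derivation
$$
\partial y=\frac{dg\wedge dy}{dg\wedge df}
$$
of $\cF$. It is the only one which vanishes on $\cK(g)$ and sends $f$ to $1$. It therefore acts on the series coefficient by coefficient, as $\hat f_w^{-1}\partial_w$. The leading coefficient of $\partial p$ is $C/(\hat g'\hat f_w)$, so some coefficient $y\in\cL$ of $p$ satisfies $y_w=C/\hat g'$. Thus $y$ is a polynomial of degree one in $w$ over $\cM_z$. By \eqref{eq:finite}, $\cL$ is finite over $\C(\hat g,y)$, and the lemma follows.
\end{proof}

We expand the elements of $\cL\cM_z$ in Puiseux series in $1/w$, with coefficients algebraic over $\cM_z$, and we let $\nu$ be the order in $1/w$. Then
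\begin{equation}\label{eq:inf}
\nu(\partial_zy)\geq\nu(y),\qquad \nu(\partial_wy)\geq\nu(y)+1 .
\end{equation}
So $\delta(\nu)\le-1$, and Proposition~\ref{pro:limit} (c) gives $\nu(\psi)>0$.

Let $y$ be a coordinate of $\psi n$. Since $n$ depends only on $z$, we have $\nu(\partial_z^ky)>0$. On the other hand, by Proposition~\ref{pro:limit} (a), $\partial_z^ky$ is a polynomial in $w$ over $\cM_z$. Hence it is zero. Thus the coordinates of $\psi n$ belong to $\cM_w[z]$, and so does $\psi^2=\langle\psi n,\psi n\rangle$.

We now exchange the roles of $z$ and $w$. If $a_1=0$, the ratios of the coordinates of $n$ lie in $\cM_z\cap\cM_w(z)=\C(z)$, and they are not all constant. So, in both cases, $z$ is algebraic over $\cL$. The field $\cL(z)$ contains $\lambda=Z_1z$, and hence it is preserved by $\partial_z$.

The leading coefficient $b(w)$ of the polynomial $\psi^2\in\cM_w[z]$ is a constant multiple of some $\partial_z^j\psi^2$. It therefore belongs to $\cL(z)$. By \eqref{eq:inf} it has $\nu(b)>0$, so it is not constant. Consequently $\cL(z)$ is finite over $\C(z,b)$, and $\cL(z)\cM_w$ is finite over $\cM_w(z)$. As before, Proposition~\ref{pro:limit} (c) shows that $\psi$ has positive order in $1/z$. This is impossible, because $\psi^2$ is a non-zero polynomial in $z$.

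\subsection{The case $\epsilon_1=1$}
Now $\psi=h$, $\epsilon_2=1$ and $\epsilon_0=0$. The form $\theta_1n_1+\theta_2n_2$ is closed, and it is the differential of a flat surface in $\C^3$ with unit normal $n$ and mean curvature $h\neq0$. At a general point its shape operator has the distinct eigenvalues $0$ and $2h$, with orthonormal eigenvectors $X_1,X_2$. By the Codazzi equation, the integral curves of $X_1$ are straight lines along which $X_1,X_2,n$ are constant.

If $X_1$ is constant, the surface is a cylinder over a plane curve with arc length $u$, and $2hn=X_2'(u)$. By Proposition~\ref{pro:limit} (a), $X_2$ is a polynomial in $u$. Its two coordinates in a null basis of the plane have a constant non-zero product, so they are constant. This gives $h=0$, a contradiction.

Otherwise we can write $X_1=\ell(u)$ and $X_2=\ell'(u)$, and parametrize the surface as $\sigma(u)+r\ell(u)$ with $\sigma'=b(u)\ell$. Then $\ell''=-\ell+\kappa n$ and $n'=-\kappa\ell'$ for a function $\kappa(u)\neq0$. Moreover,
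$$
2hn=\frac{Y(u)}{r},\quad\text{where } Y=\kappa n,\qquad
2\,\Box_0=\partial_r^2+\frac1r\,\partial_r+\Big(\frac1r(\partial_u-b\,\partial_r)\Big)^2 .
$$
Suppose that $b\neq0$. Then the term of lowest order in $2\,\Box_0(y(u)r^j)$ is $b^2j(j-2)\,y\,r^{j-4}$, and no power of $\Box_0$ annihilates $Y/r$.

So $b=0$, and Proposition~\ref{pro:limit} (a) becomes
$$
\prod_{j=1}^k\big(\partial_u^2+(2j-1)^2\big)\,Y=0 .
$$
Hence $Y$ is a Laurent polynomial in $e^{iu}$ with only odd powers, and $\kappa^2=\langle Y,Y\rangle$ is a Laurent polynomial. The frame $(\ell,\ell',n)$ has entries in $\C(e^{iu},\kappa)$, and for its Frenet matrix $\Omega$ we have $\trace\Omega^2=-2(1+\kappa^2)$. By Lemma~\ref{lem:nilp}, applied to $d/du$, the function $\kappa$ has no pole over $e^{iu}=0$ or $e^{iu}=\infty$. So $\kappa$ is constant, and then $n+\kappa\ell$ is a constant vector. But $\langle Y,n+\kappa\ell\rangle=\kappa$ is a non-zero constant, while $Y$ contains only odd powers of $e^{iu}$. This contradiction excludes flat limits.

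\section{Non-flat limits}\label{sec:nonflat}

Assume now that $\beta_1\wedge\beta_2\neq0$. We shall study the limit surface where its Gauss map goes to infinity.

If $c\,\epsilon_0=0$, we put $\varkappa=0$ and $(\xi_1,\xi_2,\xi)=(n_1,n_2,n)$. Otherwise we choose $\varkappa$ with $\varkappa^2=-c$ and we use the bivectors
$$
\xi_1=n_1\wedge(n+\varkappa x),\qquad \xi_2=(n-\varkappa x)\wedge n_2,\qquad \xi=\varkappa\,n\wedge x-n_1\wedge n_2 .
$$
With $\tilde\beta_2=\beta_2+\varkappa\theta_1$, in both cases \eqref{eq:lframe} gives
$$
d\xi_1=\theta\xi_1+\beta_1\xi,\qquad d\xi_2=-\theta\xi_2+\tilde\beta_2\xi,\qquad d\xi=-\tilde\beta_2\xi_1-\beta_1\xi_2 .
$$
These three vectors therefore span a fixed space $\C^3$, which carries a constant inner product for which they have the same Gram matrix as $(e_1,e_2,\eta)$. If $\varkappa\neq0$, then $\epsilon_1=0$. So $\beta_1\wedge\tilde\beta_2=\beta_1\wedge\beta_2\neq0$ in both cases, and $\xi$ has rank two.

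Choose linear coordinates on $\C^3$ in which the quadratic form is $x_2^2-x_1x_3$. Then
\begin{equation}\label{eq:xi}
\xi=\frac1s\,(1,\ y,\ y^2-s^2),
\end{equation}
where $y,s\in\cL$ are functionally independent. The null vectors orthogonal to $\xi$ are the multiples of $v_\pm=(1,y\pm s,(y\pm s)^2)$. We may change the sign of the linear coordinates and make a boost with factor in $\cL$, so we can assume that $\xi_1=v_+/s$ and $\xi_2=-v_-/(2s)$. This gives
\begin{equation}\label{eq:borel}
\theta=\frac{dy}{s},\qquad \beta_1=-\frac{dy+ds}{s},\qquad \tilde\beta_2=-\frac{dy-ds}{2s}\,.
\end{equation}

By \eqref{eq:finite}, the elements of $\cL$ are algebraic functions of $y$ and $s$. We fix an expansion of $\cL$ in Puiseux series in $s$, with coefficients algebraic in $y$, and we let $\nu$ be the order in $s$. Up to a positive factor, $\nu$ is the order along a curve on a projective model of $\cL$.

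If $\theta_1=A\,dy+B\,ds$, then \eqref{eq:lstr} reads $A_s=B_y+B/s$. For $\theta_2$ the equation is $A_s=B_y-B/s$. Consequently there are rational numbers $\gamma_1,\gamma_2$ and non-zero functions $A_1(y),A_2(y)$ such that, up to terms of higher order in $s$,
\begin{equation}\label{eq:lead}
\theta_1=A_1s^{\gamma_1}(dy+\gamma_1\,ds),\qquad \theta_2=A_2s^{\gamma_2}(dy-\gamma_2\,ds).
\end{equation}
In particular, the curve defining $\nu$ is transverse. The coefficient of $\theta_1\wedge\theta_2$ has order $\gamma_1+\gamma_2+e$, where $e\geq0$, and $e=0$ unless $\gamma_1+\gamma_2=0$. Computing $Z_1s$ and $Z_2s$, we find
\begin{equation}\label{eq:delta}
\delta(\nu)=\gamma_1+\gamma_2+2e+2 .
\end{equation}

\begin{lemma}\label{lem:gamma}
The function $H$ is not constant, and $\gamma_1=\gamma_2=:\gamma$. Moreover, either $\gamma=1$, or $\gamma<-1$ and $\nu(h)=-1-\gamma$.
\end{lemma}
\begin{proof}
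We first note that $\nu(\psi)\geq0$. Otherwise some coordinate of $\psi n$ would have a pole, and $\delta(\nu)>0$ by Proposition~\ref{pro:limit} (c). This contradicts Lemma~\ref{lem:transverse} and Proposition~\ref{pro:limit} (a).

From \eqref{eq:lalpha},
$$
\beta_1\wedge\theta_1=-\epsilon_1h\,\theta_1\wedge\theta_2,\qquad \tilde\beta_2\wedge\theta_2=(\epsilon_2h+\varkappa)\,\theta_1\wedge\theta_2 .
$$
Inserting \eqref{eq:borel} and \eqref{eq:lead}, we obtain
\begin{equation}\label{eq:imp}
\begin{aligned}
\gamma_1\neq1&\ \Longrightarrow\ \nu(\epsilon_1h)=-1-\gamma_2-e,\\
\gamma_2\neq1&\ \Longrightarrow\ \nu(\epsilon_2h+\varkappa)=-1-\gamma_1-e .
\end{aligned}
\end{equation}

Suppose that $H$ is constant. Then $\epsilon_1=0$, so $\gamma_1=1$. Since $\epsilon_2h+\varkappa$ is constant, we also get $\gamma_2=1$. Now $\beta_1\wedge\tilde\beta_2=q_1q_2\,\theta_1\wedge\theta_2$ shows that $q_1q_2$ is not zero and has order $-4$. So $\psi=q_1q_2$ has a pole, which is impossible.

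Thus $H$ is not constant, $\psi=h$, $\varkappa=0$ and $\xi=n$. If exactly one of $\gamma_1,\gamma_2$ were equal to $1$, then \eqref{eq:imp} would give $\nu(h)\le-2$. If neither is equal to $1$, then \eqref{eq:imp} gives $\gamma_1=\gamma_2=\gamma$ and $-1-\gamma-e=\nu(h)\geq0$. Hence $\gamma\le-1$ and $e=0$. Finally, if $\gamma=-1$, then $\delta(\nu)=0$ by \eqref{eq:delta}, and the coordinate $h/s$ of $hn$ has a pole. This again contradicts Lemma~\ref{lem:transverse}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{teo:main}]
Fix a general $y_0\in\C$. By \eqref{eq:xi}, the function $h\,\big((y-y_0)^2-s^2\big)/s$ is a linear combination of the coordinates of $hn$, so it is annihilated by $\Box_0^k$. We substitute $y=y_0+\varepsilon\gamma T$ and $s=\varepsilon S$, and let $\varepsilon\to0$. By \eqref{eq:lead} the rescaled metric tends to a multiple of $S^{2\gamma}(dS^2-dT^2)$. Therefore
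$$
\mathcal D^k\big(S^{j_0}(T^2+r_0S^2)\big)=0,\qquad \mathcal D=S^{-2\gamma}(\partial_S^2-\partial_T^2),
$$
where $j_0=\nu(h)-1$ and $r_0=-1/\gamma^2<0$.

Put $l=2\gamma+2$. We have
$$
\mathcal D\big(S^j(T^2+rS^2)\big)=S^{j-l}\Big(j(j-1)\,T^2+\big((j+1)(j+2)r-2\big)S^2\Big).
$$
As long as $j\neq0,1$, the operator $\mathcal D$ thus acts, up to a non-zero factor, by
$$
(j,r)\longmapsto(j-l,\,r'),\qquad r'=\frac{(j+1)(j+2)r-2}{j(j-1)}\,.
$$
The term in $T^2$ must eventually disappear, so the exponent $j$ reaches $0$ or $1$. We claim that, the first time this happens, $r<0$ or $r>8$.

If $\gamma=1$, then $l=4$ and all the previous exponents are at least $4$, so $r$ stays negative. If $\gamma<-1$, the exponents increase from $j_0=-2-\gamma>-1$, so the previous ones lie in $(-1,1)$. While $j\in(-1,0)$, the number $r$ stays negative. For $j\in(0,1)$ we have $-1/4\le j(j-1)<0$. Hence $r<0$ implies $r'>8$, and $r>8$ implies $r'<0$. This proves the claim.

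In particular $(j+1)(j+2)r\neq2$, and one more application of $\mathcal D$ gives a non-zero multiple of $S^{j-2\gamma}$. Now $\mathcal DS^i=i(i-1)S^{i-l}$. The subsequent exponents are all negative if $\gamma=1$, and all greater than $2$ if $\gamma<-1$. So no power of $\mathcal D$ annihilates $S^{j-2\gamma}$. This contradiction shows that $\phi$ is constant.
\end{proof}

\section{Finite type surfaces in $\R^3$, $\s^3$ and $\h^3$}

\begin{theorem}\label{teo:class}
An algebraic surface is of finite type if and only if it is minimal or it is an open part of:
\begin{enumerate}
\item[(a)] a sphere or a circular cylinder, in $\R^3$;
\item[(b)] a totally umbilical sphere or a product of two circles, in $\s^3$;
\item[(c)] a geodesic sphere, an equidistant surface or a tube around a geodesic, in $\h^3$.
\end{enumerate}
\end{theorem}
\begin{proof}
If \eqref{eq:ft} holds, then $\Delta\prod_i(\Delta-\lambda_i)\rr=0$, and Theorem~\ref{teo:main} applies. A non-minimal surface with constant principal curvatures is an open part of one of the surfaces listed or of a horosphere (see \cite[Chapter 3]{CR15}). On a horosphere $\Delta\rr$ is a non-zero constant vector, which is incompatible with \eqref{eq:ft}.

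Conversely, minimal surfaces satisfy $\Delta\rr=2c\,\rr$, and the umbilical surfaces listed satisfy \eqref{eq:ft} with $p=1$. The remaining ones are products of two plane curves, each a line, a circle or a hyperbola of constant curvature, and they satisfy \eqref{eq:ft} with $p\le2$.
\end{proof}

\begin{remark}
The argument takes place entirely on the complexified surface. It therefore applies also to non-degenerate algebraic surfaces in the Lorentzian 3-dimensional space forms. If such a surface satisfies $P(\Delta)\rr=0$ with $P\neq0$, then either $H=0$, or $H$ and $K$ are both constant.
\end{remark}

\begin{remark}\label{rem:final}
Algebraicity is used through the fact that $F$ has transcendence degree two. This gives the model of Section~\ref{sec:poles} and the finiteness \eqref{eq:finite}, on which the valuations of Sections~\ref{sec:flat} and~\ref{sec:nonflat} rely. We do not know how to replace it for a general surface. By Theorem~\ref{teo:class}, a counterexample to either of Chen's two conjectures must be transcendental.
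\end{remark}

\end{document}
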